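\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\An}{{\mathbb A}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{B\"acklund transformations as integrable discretization of self-dual equations. Polyhedral solutions in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
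\maketitle

\begin{abstract}
\noindent
The general heavenly equation and the self-dual Yang--Mills equations are genuinely four-dimensional, and have been regarded as lying outside the scheme in which integrable equations are recovered from lattices of B\"acklund transforms. We bring both into that scheme. A reduction of the fundamental transformation of conjugate nets gives multidimensionally consistent lattices of Hessian matrices. We show that such lattices assemble into exact, piecewise quadratic solutions of the general heavenly equation. Every nondegenerate analytic solution is locally a limit of these, with uniform convergence of second derivatives. For the self-dual Yang--Mills equations in split signature we prove the corresponding theorem with piecewise constant weak solutions. Finally, we show that a nondegenerate symplectic Monge--Amp\`ere equation in four dimensions has such a consistent discretization precisely when it is linearizable or of heavenly type.
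\end{abstract}

\section{Introduction}

Most integrable differential equations have lattice counterparts, which are often simpler than the equations themselves. A general way to find them goes back to Levi and Benguria~\cite{LB,Levi}: B\"acklund transformations are regarded as steps of a lattice, and their permutability formula becomes the lattice equation. In differential geometry this principle leads to discrete asymptotic, conjugate and orthogonal nets~\cite{MQL,TQL,BS}, and Doliwa~\cite{Dol} has given a uniform account of it. His paper closes with the observation that dispersionless systems do not fit this picture. The examples named there are the general heavenly equation~\cite{Schief,DF} and the self-dual Yang--Mills equations. The difficulty is one of dimension. Their solutions depend on functions of three variables, while solutions of the discrete Darboux or Hirota system depend on functions of two.

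Several partial links are known. Schief found the general heavenly equation as a continuum limit of the permutability theorem for the Tzitzeica equation~\cite{Schief}. The equation is multidimensionally consistent as a differential equation~\cite{Bog,KS}, and it is invariant under partial Legendre transformations~\cite{KSS}. Hydrodynamic reductions provide multi-phase solutions of heavenly equations~\cite{FP,FK}, and Doubrov and Ferapontov classified the symplectic Monge--Amp\`ere equations integrable by that method~\cite{DF}. For the Yang--Mills equations there are nonlinear superpositions of plane waves~\cite{dV,KO} and binary Darboux transformations~\cite{NGO}. To our knowledge, no integrable lattice has been shown to reproduce the general solution of either equation.

We obtain such lattices by not identifying lattice directions with coordinates of space-time. Each B\"acklund transformation creates a wave front. Vertices of the lattice correspond to the regions between fronts, and the permutability formula is the law by which two fronts cross. Exact solutions of this piecewise kind are familiar in two dimensions, from front tracking~\cite{Daf} and from segmented strings~\cite{CGST,Vegh}, and we borrow the idea from there. Our results are the following.
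\begin{enumerate}
\item[(i)] Lattices of fundamental transforms give exact piecewise quadratic solutions of the general heavenly equation. They approximate locally every nondegenerate analytic solution together with its second derivatives (Theorem~\ref{th:main}).
\item[(ii)] Analogous lattices give exact piecewise constant solutions of the self-dual Yang--Mills equations. They approximate locally every analytic solution (Theorem~\ref{th:YM}).
\item[(iii)] The crossing law exists for every nondegenerate symplectic Monge--Amp\`ere equation in four variables, but it is consistent only for the integrable ones (Theorem~\ref{th:conv}).
\end{enumerate}

In Section~\ref{sec:nets} we pass from smooth nets, through their transformations, to discrete nets. Section~\ref{sec:sol} turns the discrete nets into solutions and states the two approximation theorems, which are proved in Section~\ref{sec:RH}. Section~\ref{sec:conv} contains the proof of~(iii). We end with some open problems. A subscript after a comma denotes a partial derivative.

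\section{Characteristic nets, their fundamental transformation, and lattices of Hessian matrices}\label{sec:nets}

\subsection{The general heavenly equation and its characteristic nets}

Let $[v,w]$ be the determinant of two vectors of the plane. For matrices $V$, $W$ with columns $v_i$, $w_a$ we write $[V,W]$ for the matrix with entries $[v_i,w_a]$. Given a $4\times4$ matrix $L$, consider the equation
\begin{equation}\label{eq:Pf}
\Pf(LU-UL\T)=0,\qquad U=(u_{,ij}).
\end{equation}
For $L=\diag(\lambda_1,\dots,\lambda_4)$ with distinct real entries it is the \emph{general heavenly equation}
\begin{equation}\label{eq:gh}
\lambda_{12}\lambda_{34}\,u_{,12}u_{,34}-\lambda_{13}\lambda_{24}\,u_{,13}u_{,24}+\lambda_{14}\lambda_{23}\,u_{,14}u_{,23}=0,
\qquad \lambda_{ij}=\lambda_i-\lambda_j .
\end{equation}
Other matrices $L$ will be needed in Section~\ref{sec:conv}. Equation~\eqref{eq:Pf} says that
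\begin{equation}\label{eq:V}
LU-UL\T=[V,V]
\end{equation}
for some $2\times4$ matrix $V$.

This is a \emph{symplectic Monge--Amp\`ere equation}, that is, an equation $F(U)=0$ where $F$ is a linear combination of minors of $U$. Such an $F$ is affine along lines of rank one,
\[
F(U+c\,kk\T)=F(U)+c\,Q(k).
\]
The quadratic form $Q$ is the symbol at $U$. A point of the hypersurface $F=0$ is \emph{nondegenerate} if $Q$ has rank four there, and $k$ is \emph{null} if $Q(k)=0$.

For equation~\eqref{eq:Pf} we have $Q(k)=\det(V_1,V_2,Lk,k)$, where $V_1$, $V_2$ are the rows of $V$. Let $E$ be their span. The kernel of the map $k\mapsto(k,Lk)\bmod E$ lies in the kernel of $Q$. At a nondegenerate point this map is therefore an isomorphism, and $E\oplus LE$ is the whole space. A covector is null when $k$ and $Lk$ are parallel modulo $E$. Thus generic null covectors are given by
\begin{equation}\label{eq:null}
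(L-\mu)k=[V,w],
\end{equation}
where the number $\mu$ and the vector $w$ are free.

A \emph{characteristic net} is a map $U(t_1,\dots,t_d)$ into the hypersurface $F=0$ whose partial derivatives have rank at most one. Such nets describe hydrodynamic reductions~\cite{FP,FHK}. For equation~\eqref{eq:gh} they can be produced from a linear problem of chiral model type,
\begin{equation}\label{eq:lin}
z_{,\alpha}=(z|y_\alpha)\,y_\alpha,\qquad\text{where}\qquad (z|z')=\frac{[z,z']}{\lambda-\lambda'} .
\end{equation}
Here every vector carries its own spectral parameter: $\lambda$ for $z$, $\lambda'$ for $z'$, and a function $\nu_\alpha(t_\alpha)$ for $y_\alpha$. Each $y_\gamma$ is required to satisfy~\eqref{eq:lin} for $\alpha\ne\gamma$. For any two solutions, partial fractions give
\begin{equation}\label{eq:key}
(z|z')_{,\alpha}=(z|y_\alpha)(z'|y_\alpha).
\end{equation}
This identity makes $z_{,\alpha\gamma}$ symmetric in $\alpha$ and $\gamma$, so the system is compatible.

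Take solutions $v_i$ with parameters $\lambda_i$, and let $X_\alpha$ be the column with entries $(v_i|y_\alpha)$. By~\eqref{eq:key} there is a symmetric matrix $U$ with off-diagonal entries $(v_i|v_j)$ such that
\[
U_{,\alpha}=X_\alpha X_\alpha\T,\qquad X_{\alpha,\gamma}=\beta_{\alpha\gamma}X_\gamma,\qquad \beta_{\alpha\gamma}=(y_\alpha|y_\gamma),\qquad \alpha\neq\gamma .
\]
It satisfies~\eqref{eq:V}, so it is a characteristic net. For every constant vector $x$ the map $Ux$ is a conjugate net with symmetric rotation coefficients $\beta_{\alpha\gamma}$.

\subsection{The fundamental transformation and its superpositions}

Fix $U$ and $V$ satisfying~\eqref{eq:V}. By \emph{transformation data} we mean a matrix $\mu=\diag(\mu_1,\dots,\mu_N)$, a $2\times N$ matrix $W$, a $4\times N$ matrix $K$ with columns $k_a$, and a symmetric $N\times N$ matrix $m$ with zero diagonal, such that
\begin{equation}\label{eq:data}
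LK-K\mu=[V,W],\qquad \mu m-m\mu=[W,W].
\end{equation}
If the $\mu_a$ are distinct and are not eigenvalues of $L$, these equations just define $K$ and $m$. For a diagonal matrix $C$ with $\det(1-mC)\neq0$ put
\begin{equation}\label{eq:UC}
U(C)=U+KC(1-mC)^{-1}K\T .
\end{equation}
The next lemma is a form of the known stability of Cauchy-like matrices under Schur complements~\cite{GKO}.

\begin{Lem}\label{lem:Schur}
For any $K$ and symmetric $m$, a change of one entry of $C$ changes $U(C)$ by a matrix of rank at most one. If~\eqref{eq:data} holds, then $U(C)$ satisfies~\eqref{eq:Pf}.
\end{Lem}
\begin{proof}
By continuity we may assume $C$ invertible. With $\Theta=m-C^{-1}$ we have $U(C)=U-K\Theta^{-1}K\T$. A rank one change of $\Theta$ gives a rank one change of $\Theta^{-1}$, which proves the first claim. Put
\[
M=\begin{pmatrix}U&K\\K\T&\Theta\end{pmatrix},\qquad \Lambda=\begin{pmatrix}L&0\\0&\mu\end{pmatrix},\qquad Z=(V,W),\qquad T=(1,-K\Theta^{-1}).
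\]
Equations~\eqref{eq:V} and~\eqref{eq:data} read $\Lambda M-M\Lambda\T=[Z,Z]$. Multiply this by $T$ on the left and by $T\T$ on the right. Since $TM=(U(C),0)$, the result is $LU(C)-U(C)L\T=[ZT\T,ZT\T]$.
\end{proof}

\begin{Prop}
Consider the characteristic net constructed above, and solutions $w_a$ of~\eqref{eq:lin} with distinct constant parameters $\mu_a\ne\lambda_i$. Put $K_{ia}=(v_i|w_a)$ and $m_{ab}=(w_a|w_b)$ for $a\ne b$. Define $C=\diag(c_a)$ by the quadratures $(-1/c_a)_{,\alpha}=(w_a|y_\alpha)^2$. Then $U(C)$ is again a characteristic net of~\eqref{eq:gh}, and $U(C)x$ is a vectorial fundamental transform of the conjugate net $Ux$.
\end{Prop}
\begin{proof}
Let $Y_\alpha$ be the column with entries $(w_a|y_\alpha)$. Identity~\eqref{eq:key} gives
\[
Y_{\alpha,\gamma}=\beta_{\alpha\gamma}Y_\gamma,\qquad K_{,\alpha}=X_\alpha Y_\alpha\T,\qquad \Theta_{,\alpha}=Y_\alpha Y_\alpha\T .
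\]
As $\beta$ is symmetric, $Y_\alpha\T$ solves the adjoint linear problem. Hence $K$, $\Theta$ and $K\T x$ are the three potentials of the fundamental transformation $Ux\mapsto Ux-K\Theta^{-1}K\T x$; see~\cite{TQL} or~\cite[Section~3.3]{Dol}. Differentiation gives $U(C)_{,\alpha}=\hat X_\alpha\hat X_\alpha\T$ with $\hat X_\alpha=X_\alpha-K\Theta^{-1}Y_\alpha$, and Lemma~\ref{lem:Schur} completes the proof.
\end{proof}

For $A\subset\{1,\dots,N\}$ let $C_A$ be obtained from $C$ by setting $c_a=0$ for $a\notin A$, and put
\begin{equation}\label{eq:cube}
U^A=U(C_A),\qquad \tau^A=\det(1-mC_A).
\end{equation}
By the permutability theorem~\cite[Section~3.4]{Dol}, $U^A$ is the superposition, in any order, of the scalar transformations labelled by $A$. We now freeze the point of the smooth net. For any transformation data and \emph{amplitudes} $c_a$ with all $\tau^A\ne0$, we call the family $U^A$ a \emph{B\"acklund cube}.

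\subsection{The fundamental transformation as integrable discretization}

By Lemma~\ref{lem:Schur}, B\"acklund cubes are examples of the following objects.

\begin{Def}
A \emph{discrete characteristic net} of an equation $F(U)=0$ is a map from $\ZZ^N$, or from a box in it, into the hypersurface $F=0$, such that the values at neighbouring vertices differ by a matrix of rank at most one.
\end{Def}

Let us describe elementary quadrilaterals and cubes of such nets for an arbitrary symplectic Monge--Amp\`ere equation. By the Cauchy--Binet formula, at each point $U$ of the hypersurface there are symmetric bilinear forms $R_j$ on $j$-vectors, with $R_1=Q$, such that for symmetric $S$
\begin{equation}\label{eq:exp}
F(U+KSK\T)=\sum_{|I|=|I'|\ge1}R_{|I|}(k_I,k_{I'})\det S_{II'},\qquad k_I=\bigwedge_{a\in I}k_a .
\end{equation}
Write $Q_{ab}=Q(k_a,k_b)$ and $R_{ab,cd}=R_2(k_a\wedge k_b,k_c\wedge k_d)$. Null covectors at a nondegenerate point are called \emph{admissible} if they are linearly independent and $Q_{ab}\ne0$ for $a\ne b$. For admissible covectors we define $U^A$ by~\eqref{eq:UC} and~\eqref{eq:cube} with
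\begin{equation}\label{eq:m}
m_{ab}=-\frac{R_{ab,ab}}{2Q_{ab}},\qquad m_{aa}=0 .
\end{equation}

\begin{Prop}\label{prop:quad}
Let the covectors $k_a$ be admissible, and let all $c_a$ and $\tau^A$ be nonzero.\\
1. The matrix $U^{\{1,2\}}$ is the only point of the hypersurface, other than $U$, which differs by rank one from both $U^{\{1\}}$ and $U^{\{2\}}$. For every $x$ the four points $U^Ax$, $A\subset\{1,2\}$, are coplanar.\\
2. For small amplitudes, $U^{\{1,2,3\}}$ is the only symmetric matrix which differs by rank one from each of $U^{\{1,2\}}$, $U^{\{1,3\}}$, $U^{\{2,3\}}$.
\end{Prop}
\begin{proof}
1. Suppose that $D-c_1k_1k_1\T$ and $D-c_2k_2k_2\T$ have rank one. Their difference has rank two, so the images of both lie in the plane of $k_1$, $k_2$. Hence $D=KSK\T$ with a $2\times2$ matrix $S$, which gives the coplanarity. The rank conditions read $\det S=c_1S_{22}=c_2S_{11}$. Thus either $S=0$, or $S^{-1}=C^{-1}-m$ with some off-diagonal entry $m_{12}$. In the second case~\eqref{eq:exp} gives $F(U+D)=(2Q_{12}m_{12}+R_{12,12})\det S$, which vanishes exactly for the value~\eqref{eq:m}.

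2. The matrix $U^{\{1,2,3\}}$ has the stated property by Lemma~\ref{lem:Schur}. Apply the first step of part 1 at the three vertices $U^{\{a\}}$. It shows that the difference of two such matrices has its image in three planes close to the planes of $k_b$, $k_c$. These planes have zero intersection.
\end{proof}

We say that \emph{the cube closes} if $U^{\{1,2,3\}}$ lies on the hypersurface for all small amplitudes. This is three-dimensional consistency of the rule in part 1.

\begin{Th}\label{th:cons}
Discrete characteristic nets of equation~\eqref{eq:Pf} are multidimensionally consistent. Given $N$ generic edges at a nondegenerate point, the rule of Proposition~\ref{prop:quad} fills the whole $N$-cube without contradiction, and the result is a B\"acklund cube.
\end{Th}
\begin{proof}
By~\eqref{eq:null}, generic null covectors come from transformation data with distinct $\mu_a$. The corresponding B\"acklund cube is a discrete characteristic net with the given edges. Part 1 of Proposition~\ref{prop:quad} applies to each of its faces for small amplitudes, hence for generic ones.
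\end{proof}

\begin{Rem}
The lattices $U^Ax$ are discrete conjugate nets, and~\eqref{eq:UC} with arbitrary symmetric $m$ is the formula known from their symmetric reduction~\cite{DS}. The heavenly equation selects a further reduction, in which $m$ is fixed by~\eqref{eq:data}.
\end{Rem}

\section{Discrete nets as exact solutions of the self-dual equations}\label{sec:sol}

\subsection{Polyhedral solutions of the general heavenly equation}

Take a real B\"acklund cube of equation~\eqref{eq:gh} and real numbers $\theta_a$, which will fix the positions of the fronts. Write $y_\pm=\max(\pm y,0)$. For $x\in\RR^4$ consider the system
\begin{equation}\label{eq:xi}
\xi=K\T x+ms,\qquad s_a=c_a(\xi_a-\theta_a)_+ ,
\end{equation}
for $\xi\in\RR^N$, and put
\begin{equation}\label{eq:u}
u=\tfrac12\,x\T Ux+\tfrac12\sum_a c_a(\xi_a-\theta_a)_+^2-\tfrac12\,s\T ms .
\end{equation}

\begin{Prop}\label{prop:poly}
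1. Let $\xi$ be a continuous solution of~\eqref{eq:xi} on a convex open set $B\subset\RR^4$. Then $u$ has the Lipschitz gradient $Ux+Ks$. Finitely many hyperplanes cut $B$ into cells on which $A=\{a:\xi_a>\theta_a\}$ is constant and the Hessian of $u$ equals $U^A$. In particular, $u$ satisfies~\eqref{eq:gh} off these hyperplanes.\\
2. If all $\tau^A$ are positive, then~\eqref{eq:xi} has a unique solution for every $x\in\RR^4$, and it is continuous in $x$.
\end{Prop}
\begin{proof}
1. At every point $\xi$ agrees with one of the affine maps $\xi^A=(1-mC_A)^{-1}(K\T x-mC_A\theta)$. Remove the zero sets of those functions $\xi^A_a-\theta_a$ and $\xi^A_a-\xi^{A'}_a$ which do not vanish identically. On each remaining cell continuity forces $\xi$ to be a single affine map, and $A$ to be constant. There
\[
du=(Ux)\T dx+s\T(d\xi-m\,ds)=(Ux+Ks)\T dx,\qquad ds=C_A(1-mC_A)^{-1}K\T dx .
\]
Since $u$ and $s$ are continuous, the claims follow.

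2. With $y=\xi-\theta$ the system reads $(1-mC)y_+-y_-=K\T x-\theta$. The principal minors of $1-mC$ are the numbers $\tau^A$. By the theorem of Samelson, Thrall and Wesler~\cite{STW,CPS}, if all principal minors of a real matrix $M$ are positive, then $y\mapsto My_+-y_-$ is a bijection of $\RR^N$. Its inverse is linear on each of finitely many closed cones, so it is continuous.
\end{proof}

\begin{Def}
A function $u$ as in part 1 of Proposition~\ref{prop:poly}, with any affine function added, is called a \emph{polyhedral solution}.
\end{Def}

\begin{Rem}
Minors of a Hessian are divergences, also for functions with Lipschitz gradient. A polyhedral solution therefore satisfies the divergence form of~\eqref{eq:gh} in the sense of distributions, with no sources on the fronts. A hyperplane across which the Hessian jumps is null for the symbols on both of its sides. Since $m\ne0$ in general, a front changes direction each time it crosses another one.
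\end{Rem}

Our main result is that these solutions recover the whole four-dimensional equation.

\begin{Th}\label{th:main}
Let $u$ be a real-analytic solution of~\eqref{eq:gh} near a point $x_0$, with symbol nondegenerate at $x_0$. Then $x_0$ has a convex neighbourhood $B$ with the following property. For every $\varepsilon>0$ there is a polyhedral solution $u_\varepsilon$ on $B$ such that
\[
\|u-u_\varepsilon\|_{W^{2,\infty}(B)}<\varepsilon .
\]
Its B\"acklund cube can be based at the Hessian of $u$ at $x_0$.
\end{Th}

\begin{Rem}
The dimension $N$ of the cube grows as $\varepsilon\to0$, and this is the source of the missing functional freedom. Null hyperplanes form a three-parameter family, and each front carries its own amplitude.
\end{Rem}

\subsection{Piecewise constant self-dual Yang--Mills fields}

Let $\KK=\RR$ or $\CC$. In split signature the self-dual Yang--Mills equations reduce to Yang's equation for a function $J$ on $\RR^4$ with values in $SL(n,\KK)$,
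\begin{equation}\label{eq:Yang}
(J^{-1}J_{,3})_{,2}=(J^{-1}J_{,4})_{,1}.
\end{equation}
The transformation data now consist of a real invertible matrix $\mu=\diag(\mu_a)$, an $n\times N$ matrix $\pp$, an $N\times n$ matrix $\qq$, and a matrix $m$ with zero diagonal such that $\mu m-m\mu=\qq\pp$. The binary Darboux formulas, compare~\cite{NGO}, are
\[
\Phi(C)=\pp S\qq,\qquad J(C)=1-\pp\mu^{-1}S\qq,\qquad S=C(1-mC)^{-1}.
\]
We assume again that all $\tau^A\ne0$, and put $\Phi^A=\Phi(C_A)$, $J^A=J(C_A)$. Choose nonzero $\kappa_a\in\RR^2$, put $k_a=(\kappa_a,\mu_a\kappa_a)\in\RR^4$, and choose $\theta_a$ so that the null hyperplanes $k_a\cdot x=\theta_a$ are distinct. Let $A(x)=\{a:k_a\cdot x>\theta_a\}$.

\begin{Prop}\label{prop:YM}
For $a\notin A$ the matrix $\mathcal N=\Phi^{A\cup\{a\}}-\Phi^A$ has rank at most one, and
\begin{equation}\label{eq:dYM}
\mathcal N^2=0,\qquad J^{A\cup\{a\}}=J^A(1-\mathcal N/\mu_a).
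\end{equation}
For $J(x)=J^{A(x)}$ the measure $J^{-1}dJ$ does not depend on the side of a front from which $J^{-1}$ is taken, and~\eqref{eq:Yang} holds in the sense of distributions.
\end{Prop}
\begin{proof}
Write $C=C_A$, $y=(1-Cm)^{-1}e_a$ and $y^*=e_a\T(1-mC)^{-1}$. A change of the $a$-th entry of $C$ changes $S$ by a multiple of $yy^*$. From $y=e_a+Cmy$ and $y^*=e_a\T+y^*mC$ we get
\[
y^*\qq\pp\,y=y^*(\mu m-m\mu)y=\mu_a(e_a\T my-y^*me_a)=0,
\]
so $\mathcal N^2=0$. Next, $C(\mu m-m\mu)y=(1-Cm)\mu y-\mu_ae_a$ gives $S\qq\pp\,y=(\mu-\mu_a)y$. Hence $J^A\pp\,y=\mu_a\pp\mu^{-1}y$, which is the second formula in~\eqref{eq:dYM}.

The jump of $J$ across the $a$-th hyperplane, multiplied on the left by either value of $J^{-1}$, equals $-\mathcal N/\mu_a$. The conormal is $(\kappa_a,\mu_a\kappa_a)$. With $\Phi(x)=\Phi^{A(x)}$ we thus have $J^{-1}J_{,3}=-\Phi_{,1}$ and $J^{-1}J_{,4}=-\Phi_{,2}$ as measures, and~\eqref{eq:Yang} follows.
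\end{proof}

\begin{Th}\label{th:YM}
Let $J$ be a real-analytic solution of~\eqref{eq:Yang} near $x_0$. On some neighbourhood of $x_0$ the function $J(x_0)^{-1}J$ is a uniform limit of the piecewise constant solutions of Proposition~\ref{prop:YM}.
\end{Th}

\section{The Riemann--Hilbert problem, and the proofs of the approximation theorems}\label{sec:RH}

Both proofs have three steps. We encode the solution in a twistor patching map, following Penrose~\cite{Pen} and Ward~\cite{Ward}. We approximate this map by a composition of shears, as in the theory of Anders\'en and Lempert~\cite{AL,For}. Finally we replace each shear by finitely many real poles. We begin with the last step, which is common to both equations.

\subsection{Replacing a jump by real poles}

A function on a closed domain is called holomorphic if it is continuous there and holomorphic inside; such functions carry the supremum norm. It is called \emph{real} if it commutes with complex conjugation of all variables. Let $\An=\{1\le|\lambda|\le2\}$. Let $P_-$ and $P_+$ be the projections onto the negative and nonnegative parts of a Laurent series in $\lambda$. Cauchy's formula gives $|P_+f|\le2\|f\|$ on $|\lambda|=1$, so $\|P_-\|\le3$ on $\An$.

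Let $\Delta\subset\CC^4$ be a closed polydisc centred at $0$. Let $\phi^0(\lambda,x)\in\CC^n$ be holomorphic on $\{|\lambda|\le2\}\times\Delta$, with $|\phi^0|\le r/2$. A holomorphic map $G(\lambda,x,z)\in\CC^n$ on $\An\times\Delta\times\{|z|\le r\}$ is called \emph{small} if $G(\lambda,x,0)=0$ and $\|D_zG-1\|\le1/6$. For small $G$ the right-hand side of
\begin{equation}\label{eq:RH}
\psi=-P_-(G-\mathrm{id})(\phi^0+\psi)
\end{equation}
is a contraction of the ball $\|\psi\|\le r/2$, with constant $1/2$. Its fixed point $\psi_G$ is the only function in this ball such that $\psi=P_-\psi$ and $\phi^+_G=G(\phi^0+\psi)$ extends holomorphically to $|\lambda|\le2$. We have $\|\psi_G-\psi_{G'}\|\le6\|G-G'\|$, so $\psi_G$ and $\phi_G^+$ depend continuously on $G$.

A \emph{shear} is a map $z\mapsto z+h(\lambda,x,qz)\,p$, where $p$ is a constant column, $q$ is a constant row with $qp=0$, and $h$ is a polynomial in $\lambda^{\pm1}$, $x$ and $qz$.

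\begin{Lem}\label{lem:poles}
Let a small map $G$ be a composition of shears, and let $\varepsilon>0$. There are finitely many distinct points $\mu_a\in(1,2)$ and real weights $\gamma_a$, each attached to one of the shears, with the following property. Denote the data of the shear attached to $a$ by $p_a$, $q_a$, $h_a$, and put $m_{ab}=q_ap_b/(\mu_a-\mu_b)$, $m_{aa}=0$. Then the system
\begin{equation}\label{eq:fin}
\xi_a=q_a\phi^0(\mu_a,x)+\sum_b m_{ab}s_b,\qquad s_b=\gamma_b\,h_b(\mu_b,x,\xi_b),
\end{equation}
has a holomorphic solution on $\Delta$, along which its Jacobian with respect to $\xi$ does not vanish. The function
\[
\psi_\varepsilon=\sum_a\frac{s_a\,p_a}{\lambda-\mu_a}
\]
is within $\varepsilon$ of $\psi_G$ for $|\lambda|\ge2$, and within $\varepsilon$ of $\phi_G^+-\phi^0$ for $|\lambda|\le1$. The solution is real if $\phi^0$ and the shears are real. The same points and weights can be used for finitely many given $\phi^0$.
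\end{Lem}

\begin{proof}
\emph{Separation of the shears.} Write $G=\sigma_\ell\circ\dots\circ\sigma_1$, where $\sigma_j$ has data $p_j$, $q_j$, $h_j$. Choose disjoint closed annuli $\An_1,\dots,\An_\ell$ centred at $0$ in the interior of $\An$, numbered from the outside inwards. For $f$ holomorphic on $\An_l$ and $\lambda\notin\An_l$ put
\[
\mathcal C_lf(\lambda)=\frac1{2\pi i}\oint\frac{f(\mu)\,d\mu}{\mu-\lambda},
\]
the integral being taken over the middle circle of $\An_l$. This equals $P_+f$ inside $\An_l$ and $-P_-f$ outside.

On $\An$ define $z_0=\phi^0+\psi_G$, $z_j=\sigma_j(z_{j-1})$, $\xi_j=q_jz_{j-1}$ and $s_j=h_j(\lambda,x,\xi_j)$. Equation~\eqref{eq:RH} gives
\begin{equation}\label{eq:psi}
\psi_G=-\sum_l p_lP_-s_l,\qquad \phi^+_G-\phi^0=\sum_l p_lP_+s_l .
\end{equation}
Hence $z_{j-1}=\phi^0+\sum_{l<j}p_lP_+s_l-\sum_{l\ge j}p_lP_-s_l$. Since $q_jp_j=0$, we obtain
\begin{equation}\label{eq:int}
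\xi_j=q_j\phi^0+\sum_{l\ne j}q_jp_l\;\mathcal C_l\,h_l(\cdot,x,\xi_l)\qquad\text{on }\An_j .
\end{equation}
For fixed $x$ we regard~\eqref{eq:int} as an equation in the Banach space of $\ell$-tuples of functions holomorphic on the respective annuli.

\emph{The linearization of~\eqref{eq:int} is invertible.} The annuli are disjoint and the terms $l=j$ are absent, so by Montel's theorem the linearization is the identity plus a compact operator. It suffices to show that its kernel is trivial. Let $(\eta_j)$ be in the kernel. Let $h_l'$ be the derivative of $h_l$ in its last argument along the solution, and put
\[
\chi_j=\sum_{l\le j}p_lP_+(h_l'\eta_l)-\sum_{l>j}p_lP_-(h_l'\eta_l),\qquad j=0,\dots,\ell .
\]
For $0<j<\ell$ the function $\chi_j$ is holomorphic on $\An_j$, on $\An_{j+1}$ and between them. The function $\chi_0$ is holomorphic on and outside $\An_1$ and vanishes at infinity, while $\chi_\ell$ is holomorphic on and inside $\An_\ell$. On $\An_j$ we have
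\[
\eta_j=q_j\chi_{j-1},\qquad \chi_j=(1+h_j'p_jq_j)\chi_{j-1}=D\sigma_j\,\chi_{j-1}.
\]
The matrices $D\sigma_j$ are holomorphic and invertible on all of $\An$. Thus the functions $(D\sigma_j\cdots D\sigma_1)^{-1}\chi_j$ glue to a continuation of $\chi_0$ to $\An$, and $DG\,\chi_0$ continues $\chi_\ell$. It follows that $\chi_0=-P_-\big((DG-1)\chi_0\big)$, whence $\|\chi_0\|\le\frac12\|\chi_0\|$. So all $\chi_j$ and $\eta_j$ vanish.

\emph{A quadrature with real nodes.} Fix $l$ and a positive real point $\mu_*$ in the interior of $\An_l$. The complement of that interior in the Riemann sphere consists of two closed discs. By Runge's theorem, the function equal to $1$ on the inner disc and to $0$ on the outer one is a uniform limit of polynomials in $1/(\mu-\mu_*)$. By symmetry their coefficients can be taken real. Their constant terms are the values at infinity, and can be dropped. Replace the multiple pole by divided differences of simple ones. For any $\delta>0$ we get
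\[
\rho(\mu)=\sum_a\frac{\gamma_a}{\mu-\mu_a},
\]
with real $\gamma_a$ and distinct positive $\mu_a$ in the interior of $\An_l$, such that $|\rho-1|<\delta$ on the inner boundary circle and $|\rho|<\delta$ on the outer one. The residue theorem for $\rho(\mu)f(\mu)/(\mu-\lambda)$ in $\An_l$ now gives
\begin{equation}\label{eq:quadr}
\mathcal C_lf(\lambda)=\sum_a\frac{\gamma_af(\mu_a)}{\lambda-\mu_a}+O(\delta\|f\|),
\end{equation}
uniformly in $f$, and uniformly for $\lambda$ bounded away from $\An_l$.

\emph{Conclusion.} Replace each $\mathcal C_l$ in~\eqref{eq:int} by its sum~\eqref{eq:quadr}. On bounded sets this changes the equation and its derivative by $O(\delta)$. The inverse of the linearization depends holomorphically on $x$ and is bounded on $\Delta$. For small $\delta$ the contraction proof of the implicit function theorem therefore gives a solution of the new equation within $O(\delta)$ of the old one. It is holomorphic in $x$, it is real for real data, and the new linearization along it is invertible.

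Evaluating the new equation at the nodes gives~\eqref{eq:fin}; note that $m_{ab}=0$ when $a$ and $b$ belong to the same shear. A vector in the kernel of the Jacobian of~\eqref{eq:fin} extends, by the right-hand side of the new linearized equation, to an element of the kernel of that equation. So it is zero. The estimates for $\psi_\varepsilon$ follow from~\eqref{eq:psi} and~\eqref{eq:quadr}. The nodes and weights depend only on the annuli and on $\delta$, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We may assume that $x_0=0$ and $u=\frac12x\T Ux+O(|x|^3)$. A common shift of the $\lambda_i$ does not change the equation, so let all $\lambda_i>2$. Choose a real $V$ satisfying~\eqref{eq:V}. Since $E\oplus LE=\RR^4$, it has rank two and no column $v_i$ vanishes. Acting by $SL(2,\RR)$ we make the first components $v_i^1$ nonzero.

\medskip\noindent\emph{Step 1. The patching map.} Put, compare~\cite{Bog,KSS},
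\[
\Omega=\sum_i\frac{dx_i\wedge du_{,i}}{\lambda-\lambda_i}=\sum_{i<j}\frac{\lambda_{ij}\,u_{,ij}\,dx_i\wedge dx_j}{(\lambda-\lambda_i)(\lambda-\lambda_j)},
\qquad \phi^0=\sum_i\frac{x_iv_i}{\lambda-\lambda_i}.
\]
The form $\Omega$ is closed, and~\eqref{eq:gh} says that $\Omega\wedge\Omega=0$. At $x=0$ it equals $d\phi^0_1\wedge d\phi^0_2$.

We use Darboux's theorem in the following form. Let $D$ be $\{|\lambda|\le2\}$ or $\{|\lambda|\ge1\}\cup\{\infty\}$. Let $\omega$ be a real closed two-form in $x$, holomorphic near $D\times\{0\}$, with $\omega\wedge\omega=0$. Suppose that at $x=0$ it is nonzero for all $\lambda\in D$ and equals $dy_1\wedge dy_2$. Here $y$ is linear in $x$, with real rational coefficients regular on $D$. Such coefficients form a principal ideal domain, and the $2\times 2$ minors of $y$ have no common zero in $D$. So $y$ has a right inverse of the same kind, whose image is a plane transversal to the foliation $\ker\omega$. Let $z_1$, $z_2$ be the first integrals of this foliation which agree with $y_1$, $y_2$ on the plane. Then $\omega=\varrho(\lambda,z)\,dz_1\wedge dz_2$, and $\chi=(z_1,\int_0^{z_2}\varrho\,dz_2)$ is real and satisfies
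\[
d\chi_1\wedge d\chi_2=\omega,\qquad \chi=y+O(|x|^2).
\]
Moreover $\chi_1=y_1$ for every $\lambda$ at which $y_1$ is itself a first integral.

For $|\lambda|\le2$ take $\omega=\Omega$ and $y=\phi^0$, and call the result $\phi^+$. For $|\lambda|\ge1$ let $\Pi=\prod_i(1-\lambda_i/\lambda)$, and let $\Xi$ be a real polynomial in $1/\lambda$ with $\Xi(\lambda_i)=v_i^2/v_i^1$. Take
\[
y=T\phi^0,\qquad \omega=(\det T)\,\Omega,\qquad T=\lambda\begin{pmatrix}\Pi&0\\-\Xi&1\end{pmatrix}.
\]
Both are regular at the $\lambda_i$ and at infinity. The form $\omega$ does not vanish at $x=0$, because $V$ has rank two and all $v_i\ne0$. At $\lambda=\lambda_i$ it is a multiple of $dx_i\wedge du_{,i}$, and $y_1$ is a multiple of $x_i$, so $\chi_1=y_1$ there. Hence $\psi=T^{-1}(\chi-y)$ is holomorphic for $|\lambda|\ge1$, vanishes at infinity, and is $O(|x|^2)$. The function $\phi^-=\phi^0+\psi$ satisfies $d\phi_1^-\wedge d\phi_2^-=\Omega$. The residue of this identity at $\lambda_i$ gives
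\begin{equation}\label{eq:grad}
u_{,i}=(Ux)_i+[v_i,\psi(\lambda_i)]+f_i(x_i),
\end{equation}
with real-analytic functions $f_i$ of one variable.

On $\An$ the functions $\phi^\pm$ are two systems of Darboux coordinates for $\Omega$. So $\phi^+=g(\lambda,\phi^-)$, where $g=z+O(|z|^2)$ is real, holomorphic and area-preserving in $z$.

\medskip\noindent\emph{Step 2. Shears.} The maps $g_t(z)=g(tz)/t$, $0\le t\le1$, join the identity to $g$. Fix $r$ so small that $\|D_zg-1\|\le1/12$ for $|z|\le r$, that the trajectories starting in $|z|\le2r$ stay in $|z|<3r$, and that the generating vector field is holomorphic near $\An\times\{|z|\le4r\}$. Then fix $\Delta$ so small that the formulas of Step~1 hold on it and $|\phi^0|,|\psi|\le r/2$. We have $\psi=\psi_g$. Let $B$ be a real cube about $0$ whose closure lies in the interior of $\Delta$. These choices do not depend on $\varepsilon$.

The generating field has a real Hamiltonian $H_t(\lambda,z)=O(|z|^3)$. Approximate it by a Hamiltonian which is piecewise constant in $t$ and is a real polynomial in $\lambda^{\pm1}$ and $z$. Powers of real linear forms span the homogeneous polynomials of each degree. So this polynomial is a sum of terms $c\,\lambda^j[w,z]^l$ with real $c$, $w$ and $l\ge3$. The flow of such a term is a real shear with $p=w$ and $q=[w,\cdot\,]$. By the Lie--Trotter product formula, $g$ is a uniform limit on $\An\times\{|z|\le2r\}$ of compositions $G$ of these shears. By Cauchy's estimates such $G$ are eventually small, and then $\psi_G\to\psi$.

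\medskip\noindent\emph{Step 3. Finitely many phases.} Apply Lemma~\ref{lem:poles} to $G$. Put $w_a=p_a$ and $K_{ia}=[v_i,w_a]/(\lambda_i-\mu_a)$. These are real transformation data, and
\[
q_a\phi^0(\mu_a,x)=k_a\T x,\qquad [v_i,\psi_\varepsilon(\lambda_i)]=(Ks)_i .
\]
To account for the last term of~\eqref{eq:grad} we add four indices, with $\mu_a=\lambda_i$, $w_a=0$, $k_a=e_i$, zero rows and columns in $m$, and $s_a=f_i(\xi_a)$. Equations~\eqref{eq:data} remain valid. We have obtained a solution of a system
\begin{equation}\label{eq:smooth}
\xi=K\T x+ms,\qquad s_a=f_a(\xi_a),
\end{equation}
with real-analytic profiles $f_a$. Along it $\det(1-mC(x))\ne0$, where $C(x)=\diag f_a'(\xi_a(x))$. By~\eqref{eq:grad}, the function $Ux+Ks$ is as close as we wish to $\nabla u$ on $\Delta$. By Cauchy's estimates its derivative $U(C(x))$ is as close as we wish to the Hessian of $u$ on $\bar B$. From now on the system~\eqref{eq:smooth} is fixed.

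\medskip\noindent\emph{Step 4. Polygonal profiles.} Take a compact interval containing $\xi_a(\bar B)$ in its interior, and replace $f_a$ on it by a piecewise linear function $\tilde f_a$. We can make $\tilde f_a-f_a$ arbitrarily small together with its Lipschitz constant. Then
\[
\eta\mapsto\eta-(1-mC(x))^{-1}\big(\eta-K\T x-m\tilde f(\eta)\big)
\]
is a contraction of a small ball about $\xi(x)$, uniformly in $x\in\bar B$. Its fixed point $\tilde\xi(x)$ is continuous and solves~\eqref{eq:smooth} with the profiles $\tilde f_a$. It tends uniformly to $\xi(x)$ as $\tilde f\to f$.

On its interval $\tilde f_a$ is a finite sum of terms $c\,(\xi-\theta)_+$; two terms with $\theta$ to the left of the interval produce the affine part. Repeat the index $a$ once for each term. Since $m_{aa}=0$ and $[w_a,w_a]=0$, the repeated data still satisfy~\eqref{eq:data}, and the system takes the form~\eqref{eq:xi}. Each $\tau^A$ is a polynomial in the amplitudes with constant term $1$. So, by an arbitrarily small change in the choice of $\tilde f$, we may assume that none of them vanishes.

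We have obtained a polyhedral solution on $B$ with gradient $Ux+K\tilde f(\tilde\xi)$. On each cell its Hessian is $U(\tilde C)$, where $\tilde C$ consists of the left derivatives of $\tilde f_a$ at $\tilde\xi_a$. These converge uniformly to $Ux+Ks$ and $U(C(x))$. After adjusting the additive constant, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{th:YM}}

Assume $x_0=0$ and $J(0)=1$. Equation~\eqref{eq:Yang} is the compatibility condition of
\[
\Psi_{,3}-\lambda\Psi_{,1}=\Psi J^{-1}J_{,3},\qquad \Psi_{,4}-\lambda\Psi_{,2}=\Psi J^{-1}J_{,4}.
\]
Let $\Psi^+$ be the solution equal to $J$ on $x_3=x_4=0$, and $\Psi^-$ the solution equal to $1$ on $x_1=x_2=0$. For small $x$ the first is holomorphic in $|\lambda|\le2$ and equals $J$ at $\lambda=0$. The second is holomorphic in $|\lambda|\ge1$ and equals $1$ at infinity. The matrix $g=\Psi^+(\Psi^-)^{-1}$ depends only on $\lambda$ and $\zeta=(x_1+\lambda x_3,\,x_2+\lambda x_4)$. It has determinant $1$ and equals $1$ at $\zeta=0$. Choose $\Delta$ so small that, on $\An\times\Delta$, the point $\zeta$ stays in a closed ball near which $g$ is holomorphic, $\|g-1\|\le1/12$, and $\|\Psi^--1\|\le1$. For $r=2$ and a constant unit vector $\phi^0$ we then have $\phi_g^+=\Psi^+\phi^0$.

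Put $g_t=g(\lambda,t\zeta)$. The matrix $\dot g_tg_t^{-1}$ is traceless, and traceless matrices are spanned by the matrices $pq$ with real $p$, $q$ and $qp=0$. As in Step~2 above, $g$ is therefore a uniform limit of products of matrices
\[
1+c\,\lambda^j(\kappa\cdot\zeta)^l\,pq,\qquad c\in\KK,\quad 0\ne\kappa\in\RR^2 .
\]
These act on $\CC^n$ as shears. Apply Lemma~\ref{lem:poles} to such a product, simultaneously for all basis vectors $\phi^0$. At $\lambda=\mu_a$ we have $\kappa_a\cdot\zeta=k_a\cdot x$. So system~\eqref{eq:fin} becomes
\[
\xi=\qq\phi^0+ms,\qquad s=C(x)\xi,\qquad C(x)=\diag f_a(k_a\cdot x),
\]
with polynomials $f_a$ over $\KK$, and $\det(1-mC(x))\neq0$ on $\Delta$. Hence $\phi^0+\psi_\varepsilon|_{\lambda=0}=J(C(x))\phi^0$, and $J(C(x))$ is as close as we wish to $\Psi^+|_{\lambda=0}=J$.

For real $x\in\Delta$ approximate each $f_a$ uniformly by a step function, and repeat the index $a$ once for each step. For generic positions and heights of the steps the hyperplanes are distinct and all $\tau^A\ne0$. The result is a solution of the kind described in Proposition~\ref{prop:YM}, uniformly close to $J(C(x))$.\qed

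\section{Closure of the cube, and integrability of Monge--Amp\`ere equations}\label{sec:conv}

By Proposition~\ref{prop:quad}, the rule for the crossing of two fronts exists for every nondegenerate symplectic Monge--Amp\`ere equation. We now show that three fronts detect integrability. In this section we work over $\CC$. The group $Sp(8)$ acts on symmetric matrices by fractional linear maps. It preserves the class of equations, nondegeneracy, and the property of differing by rank one. A matrix is called cyclic if it has a cyclic vector.

\begin{Th}\label{th:conv}
Let $F=0$ be a symplectic Monge--Amp\`ere equation in four variables which has a nondegenerate point. The following conditions are equivalent.\\
(a) The cube closes for a dense set of admissible quadruples $(U,k_1,k_2,k_3)$.\\
(b) For a dense set of admissible quadruples there is a holomorphic characteristic net through $U$ with partial derivatives $k_ak_a\T$, $a=1,2,3$, at that point.\\
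(c) The equation is $Sp(8)$-equivalent to the linear wave equation, or to~\eqref{eq:Pf} with a cyclic matrix $L$.
\end{Th}

\begin{Rem}
Condition (b), the existence of three-component reductions through generic initial data, is the test used in the method of hydrodynamic reductions. The equations integrable by that method were classified in~\cite{DF}. They are the linear wave equation, the Husain equation, and the first, second, modified and general heavenly equations. The new point is the equivalence with the discrete condition (a). The proof does not use their list.
\end{Rem}

\begin{proof}
\emph{The obstruction.} Let $S=(C^{-1}-m)^{-1}$ be the $3\times3$ matrix of the cube. Then $S_{12}=(m_{13}m_{23}+m_{12}/c_3)\det S$, and the cofactors of $S$ are the entries of $(C^{-1}-m)\det S$. Insert this into~\eqref{eq:exp}. The terms containing $1/c_a$ cancel by~\eqref{eq:m}, and we get $F(U^{\{1,2,3\}})=\mathcal O\det S$, where
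\begin{equation}\label{eq:O}
\mathcal O=R_3(k_{123},k_{123})+2\sum_{\text{cyclic}}\big(Q_{12}\,m_{13}m_{23}+m_{12}R_{13,23}\big).
\end{equation}
By continuity, (a) means that $\mathcal O=0$ for all admissible quadruples.

If $\mathcal O=0$, then $U(C)$, as a function of the three amplitudes, is a net as in (b). Conversely, take such a net and write $U_{,a}=k_ak_a\T$ near the base point. Equality of mixed derivatives gives $k_{a,b}=m_{ab}k_b$ for $a\ne b$, with some symmetric $m$, and then $m_{ab,c}=m_{ac}m_{cb}$ for distinct indices. So $U_{,a}$, $U_{,ab}$ and $U_{,123}$ at the base point are the same as for the net $U(C)$ built from the values of $k_a$ and $m_{ab}$ there. The equations $F_{,ab}=0$ give~\eqref{eq:m}, and then $F_{,123}=0$ gives $\mathcal O=0$. Thus (a) and (b) are equivalent.

Condition (c) implies (a) by Theorem~\ref{th:cons}, the linear case being obvious. It remains to deduce (c) from (a). Move a nondegenerate point to $U=0$.

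\medskip\noindent\emph{The quadratic part is half-flat.} Adding a four-form to $R_2$ does not change $F$, so we may take $R_2$ to be an algebraic curvature tensor. For symmetric $\Gamma$, the substitution
\[
F(U)\mapsto\det(1+\Gamma U)\,F\big(U(1+\Gamma U)^{-1}\big)
\]
comes from $Sp(8)$. It preserves $Q$, and adds $\Gamma_{11}Q_{22}+\Gamma_{22}Q_{11}-2\Gamma_{12}Q_{12}$ to $R_{12,12}$, where $\Gamma_{ab}=k_a\T\Gamma k_b$ and $k_1$, $k_2$ are arbitrary. This is the Kulkarni--Nomizu product of $\Gamma$ and $Q$. So we can reduce $R_2$ to its Weyl part. Under this substitution $m_{12}$ changes only by the polynomial $\Gamma_{12}$.

Write null covectors as $k_a=\alpha_a\otimes\tilde\alpha_a$. Put $\langle ab\rangle=[\alpha_a,\alpha_b]$ and $\{ab\}=[\tilde\alpha_a,\tilde\alpha_b]$, normalized so that $Q_{ab}=\langle ab\rangle\{ab\}$. A Weyl tensor is a pair of binary quartics $\cW^\pm$, and
\[
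R_{ab,cd}=\{ab\}\{cd\}\cW^+_{abcd}+\langle ab\rangle\langle cd\rangle\cW^-_{abcd}.
\]
Here the subscripts denote the polarizations of $\cW^+$ on the $\alpha$'s and of $\cW^-$ on the $\tilde\alpha$'s. Therefore
\begin{equation}\label{eq:mW}
m_{ab}=-\frac12\left(\frac{\{ab\}}{\langle ab\rangle}\cW^+_{aabb}+\frac{\langle ab\rangle}{\{ab\}}\cW^-_{aabb}\right).
\end{equation}
Let $\alpha_2\to\alpha_1$, the other spinors being generic. Only $m_{12}$ is singular in this limit. Its coefficient in $\mathcal O/2$ is $Q_{13}m_{23}+Q_{23}m_{13}+R_{13,23}$. At $\alpha_2=\alpha_1$ the terms with $\cW^+$ cancel in this coefficient, and it equals
\[
-\frac{\langle13\rangle^2}{2\{13\}\{23\}}\Big(\{13\}^2\cW^-_{2233}-2\{13\}\{23\}\cW^-_{1233}+\{23\}^2\cW^-_{1133}\Big).
\]
Since $\{13\}\tilde\alpha_2-\{23\}\tilde\alpha_1=\{12\}\tilde\alpha_3$, the bracket is $\{12\}^2\cW^-_{3333}$. Hence
\[
0=\lim\,\langle12\rangle\,\mathcal O=\frac{\langle13\rangle^2\{12\}^3}{2\{13\}\{23\}}\,\cW^+_{1111}\cW^-_{3333}.
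\]
One of the two quartics vanishes identically, say $\cW^-$.

\medskip\noindent\emph{A model with the same quadratic part.} If also $\cW^+=0$, take as the model the linear equation with symbol $Q$. Otherwise choose the spinor basis so that the value of $\cW^+$ on $\alpha=(1,\mu)$ has degree four in $\mu$. Let $L$ be a cyclic matrix whose characteristic polynomial is proportional to this value, and let $e$ be a cyclic vector. The matrix $U_0=e(Le)\T+(Le)e\T$ satisfies
\[
LU_0-U_0L\T=(L^2e)e\T-e(L^2e)\T .
\]
So $E$ is spanned by $e$ and $L^2e$, and $E\oplus LE=\CC^4$. Thus $U_0$ is a nondegenerate point of~\eqref{eq:Pf}.

At $U_0$ the covector~\eqref{eq:null} has spinors $\alpha=(1,\mu)$ and $\tilde\alpha=k\bmod E$. For two such covectors with the same $\mu$,
\[
\det(L-\mu)\,\det(V_1,V_2,k_1,k_2)=\det\big(LV_1,LV_2,[V,w_1],[V,w_2]\big),
\]
which is a nonzero constant multiple of $[w_1,w_2]$. So the residue of $m_{12}=[w_1,w_2]/(\mu_1-\mu_2)$ at $\mu_1=\mu_2$ is a nonzero constant multiple of $\det(L-\mu)\{12\}$. Comparing with~\eqref{eq:mW}, we see that the quartic $\cW^+$ of the model is a nonzero multiple of $\det(L-\mu)$. The model satisfies (a), so its quartic $\cW^-$ vanishes by the previous step. Move $U_0$ to the origin and reduce $R_2$ to its Weyl part. After a linear change of variables and a rescaling $F(U)\mapsto F(tU)/t$, the model has the same $R_1$ and $R_2$ as the given equation.

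\medskip\noindent\emph{The higher terms agree.} Both equations have $\mathcal O=0$. A generic three-dimensional subspace is spanned by admissible covectors, so by~\eqref{eq:O} they have the same $R_3$. They therefore differ by $\varkappa\det U$ with a constant $\varkappa$.

Take four admissible covectors and small nonzero amplitudes. The numbers~\eqref{eq:m}, and hence the matrices $U^A$, are the same for both equations. For $|A|\le3$ these matrices lie on both hypersurfaces. The vertices with $4\in A$ form a three-dimensional cube with rank one edges, whose edges at $U^{\{4\}}$ are admissible for both equations. By Proposition~\ref{prop:quad} and the vanishing of $\mathcal O$ at $U^{\{4\}}$, its last vertex $U^{\{1,2,3,4\}}$ also lies on both hypersurfaces. This vertex is the invertible matrix $KC(1-mC)^{-1}K\T$, so $\varkappa=0$.
\end{proof}

\section{Conclusion and open problems}

The two four-dimensional equations singled out in~\cite{Dol} can be discretized by B\"acklund transformations. For the general heavenly equation the lattices are reductions of discrete conjugate nets. In both cases they encode exact solutions of the continuous equation, and these solutions approximate the general local analytic solution. Among symplectic Monge--Amp\`ere equations in four variables, consistency of the discretization is equivalent to integrability. The construction does not give a difference equation on a fixed lattice $\ZZ^4$: the cell decomposition is adapted to the solution, and the number of lattice directions grows with the accuracy.

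Several questions remain. Our approximation theorems are local, assume analyticity, and give no bound on the number of fronts needed for a given accuracy. One would like a rate of convergence, and a version for smooth solutions. We have proved Theorem~\ref{th:main} only for diagonal $L$ with distinct real entries, although the lattices exist for every $L$. Real fronts require split signature, and the unipotent jumps in~\eqref{eq:dYM} exclude compact gauge groups. Finally, dispersionless equations which are not affine along rank one lines, such as the dispersionless KP equation, have genuine shocks. It would be interesting to know whether their fronts obey a consistent crossing law.

\end{document}
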